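\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Complexity of homotopy equivalence for graphs and digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that recognizing contractible objects and homotopy equivalences in the discrete homotopy theory of graphs, digraphs, and digital images is $\NP$-complete, whereas recognizing null-homotopic maps is $\PSPACE$-complete.
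\end{abstract}

\section*{Introduction}

A map of graphs can be deformed by moving the image of every vertex along at most one edge, in such a way that the result is again a graph map.
The resulting notion of homotopy has appeared in at least three subjects.
It underlies discrete homotopy theory, or $A$-theory \cite{BKLW,BBLL}, it is the standard notion of homotopy for digital images \cite{Box}, and its directed version is the homotopy theory under which path homology is invariant \cite{GLMY}.

Much has recently been learned about the invariants of this theory.
Its homotopy groups are those of a cubical nerve \cite{CK24}, graphs model all homotopy $n$-types \cite{CK26}, and every admissible sequence of homotopy groups is realized by a graph \cite{Wil}.
Less is known about the relation of homotopy equivalence itself.
Haarmann, Murphy, Peters, and Staecker \cite{HMPS} showed that a finite graph is homotopy equivalent to a smaller one exactly when its identity can be deformed in one step to a non-surjective map.
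This gives a decision procedure, but one that searches through exponentially many maps.
To our knowledge, it has remained open whether there is an efficient procedure, even for comparing a graph with a point.

In this paper we determine the complexity of these recognition problems.

\begin{theorem*}[cf.~Theorem~\ref{main}]
For finite graphs, and likewise for finite digraphs, deciding contractibility and deciding homotopy equivalence are $\NP$-complete, and deciding whether a map is null-homotopic is $\PSPACE$-complete.
Contractibility remains $\NP$-hard for graphs whose homotopy groups all vanish, for acyclic digraphs, and for digital images in $\Z^5$.
\end{theorem*}

Thus, unless $\NP=\coNP$, no system of efficiently verifiable obstructions detects all non-contractible graphs.
The two complexity classes also reflect an unconditional difference.
A contractible graph with $n$ vertices can be contracted in fewer than $n$ steps, while a null-homotopic map may need superpolynomially many.

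The lower bounds rest on subgraphs which can only be moved all at once (Lemma~\ref{all-or-nothing}).
Placing such a subgraph $X$ at one end of a short double mapping cylinder, we obtain a graph that is contractible if and only if a prescribed map $B\to X$ has a section (Theorem~\ref{section-thm}).
The existence of a section is flexible enough to encode constraint satisfaction within each of the classes above.

\medskip\noindent\textbf{Related work.}
The closest earlier work is \cite{HMPS}.
Our upper bound in $\NP$ is a directed version of its reduction lemmas, and that paper also introduces and studies the rigid graphs that appear below.
For finite posets \cite{Sto} and for $\times$-homotopy of graphs \cite{Doc}, minimal models are found by deleting one vertex at a time, so contractibility is decidable in polynomial time.
Hardness is known for some neighboring properties, including collapsibility of simplicial complexes \cite{Tan} and the fixed clique property \cite{Sch}.
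Our encoding by lists is in the spirit of Feder and Hell \cite{FH}.
The $\PSPACE$ bound is derived from the work of Bonsma and Cereceda on recoloring \cite{BC}; the connection between recoloring and homotopy is developed in \cite{Wro}.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes the definitions.
In Section~\ref{sec:reductions} we give short certificates for homotopy equivalences.
Section~\ref{sec:frames} contains the criterion for contractibility of a cylinder, which is applied in Section~\ref{sec:encodings} to colorings, Boolean formulas, and recoloring sequences.
The main theorem is deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

This section collects the definitions that we use, in a form that covers graphs, digraphs, and digital images simultaneously.

\subsection*{Graphs and digraphs}

\begin{definition}
A \emph{digraph} is a set of vertices with a reflexive relation $\to$.
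A \emph{map} of digraphs is a function preserving this relation.
A \emph{graph} is a digraph whose relation is symmetric, in which case we write $\sim$ for the relation.
\end{definition}

Thus $x\sim y$ means that $x$ and $y$ are equal or joined by an edge.
Loops are disregarded when we speak of edges, neighbors, degrees, cycles, bipartite graphs, or acyclic digraphs.
The \emph{underlying graph} of a digraph is obtained by symmetrizing its relation.
All digraphs are finite, except for the grids in Definition~\ref{weak} and the domain in Proposition~\ref{weakly}.
We write $|X|$ for the number of vertices of $X$.

\begin{definition}
A \emph{digital image} in $\Z^d$ is a finite subset of $\Z^d$, regarded as a graph by setting $v\sim w$ when $\|v-w\|_\infty\le1$.
\end{definition}

As inputs to algorithms, digraphs are given by adjacency matrices and digital images by lists of points.

\subsection*{Homotopy}

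\begin{definition}\label{homotopy}
Maps $f,g\colon X\to Y$ are \emph{one step apart} if either $f(x)\to g(x)$ for all $x$, or $g(x)\to f(x)$ for all $x$.
A \emph{homotopy of length $k$} is a sequence of maps $f_0,\dots,f_k$ in which consecutive terms are one step apart.
We then write $f_0\simeq f_k$.
\end{definition}

Composing a homotopy with a map, on either side, gives a homotopy of the same length.
A map $f$ is a \emph{homotopy equivalence} if $gf\simeq\id$ and $fg\simeq\id$ for some $g$, and is \emph{null-homotopic} if it is homotopic to a constant map.
A digraph is \emph{contractible} if its identity is null-homotopic.
A homotopy of digraph maps is also a homotopy of maps between the underlying graphs, so the underlying graph of a contractible digraph is contractible.

\begin{definition}[cf.~\cite{HMPS}]
A digraph is \emph{irreducible} if it is not homotopy equivalent to a digraph with fewer vertices.
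It is \emph{rigid} if its identity is homotopic to no other map.
\end{definition}

\begin{example}
The undirected $4$-cycle is contractible: one step projects it onto an edge, and a second collapses that edge.
The undirected $5$-cycle is irreducible, but it is not rigid, since its identity is one step apart from a rotation.
\end{example}

\begin{definition}\label{weak}
The \emph{$n$-dimensional grid} is the graph on $\Z^n$ with $v\sim w$ when $\|v-w\|_1\le1$.
For a graph $G$ with a vertex $z$, the \emph{homotopy group} $A_n(G,z)$ consists of the maps from the grid to $G$ that take the value $z$ outside a finite set, modulo homotopy through such maps.
A connected graph is \emph{weakly contractible} if these groups are trivial for all $n\ge1$.
\end{definition}

For a connected graph the groups do not depend, up to isomorphism, on the choice of $z$.
We will not need their multiplication.

\subsection*{Complete problems}

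We use the $\NP$-completeness of $3$-colorability and of satisfiability in conjunctive normal form \cite{GJ}, together with the following result.
A \emph{recoloring sequence} is a sequence of proper $4$-colorings of a graph in which consecutive terms differ at one vertex.

\begin{theorem}[\cite{BC}]\label{recoloring}
It is $\PSPACE$-complete to decide whether two proper $4$-colorings of a graph are joined by a recoloring sequence.
Moreover, the length of a shortest such sequence, when one exists, is not bounded by any polynomial in the size of the graph.
\end{theorem}

\section{Reductions of digraphs}\label{sec:reductions}

A homotopy may be very long, so the definition of a homotopy equivalence does not directly supply a short certificate.
In this section we obtain one by adapting \cite[Lem.~2.8 and 2.9]{HMPS} to digraphs.

\begin{definition}
A \emph{reduction} of a digraph $X$ is a non-surjective map $h\colon X\to X$ that is one step apart from $\id_X$.
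A \emph{reduction sequence} is a chain $X=X_0\supset X_1\supset\dots\supset X_k$, with $k\ge0$, together with reductions $h_j$ of $X_{j-1}$ such that $X_j$ is the induced subdigraph on the image of $h_j$.
\end{definition}

Given a reduction sequence, we write $i_X\colon X_k\to X$ for the inclusion and $r_X\colon X\to X_k$ for the composite $h_k\cdots h_1$.
For non-empty $X$ we have $k<|X|$.

\begin{lemma}\label{sequence}
The maps $i_X$ and $r_X$ are mutually inverse homotopy equivalences, and there is a homotopy of length $k$ from $\id_X$ to $i_Xr_X$.
\end{lemma}

\begin{proof}
Since $X_j$ is induced, the restriction of $h_j$ to $X_j$ is one step apart from $\id_{X_j}$.
Hence $h_j\colon X_{j-1}\to X_j$ is a homotopy inverse of the inclusion, and the first claim follows by composition.
The maps $h_j\cdots h_1$ for $0\le j\le k$, regarded as self-maps of $X$, form the required homotopy.
\end{proof}

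\begin{lemma}\label{no-reduction}
If neither $X$ nor $Y$ has a reduction, then every homotopy equivalence $X\to Y$ is an isomorphism.
\end{lemma}

\begin{proof}
Suppose that $u\colon X\to X$ is one step apart from an automorphism $\alpha$.
Then $\alpha^{-1}u$ is one step apart from $\id_X$, and is therefore surjective.
A surjective self-map of a finite digraph is an automorphism, since one of its powers is the identity.
By induction on the length of a homotopy, every map homotopic to $\id_X$ is an automorphism, and the same holds for $Y$.
If $g$ is a homotopy inverse of $f$, then $gf$ and $fg$ are thus automorphisms, so $f$ is an isomorphism.
\end{proof}

\begin{proposition}\label{certificate}
A map $f\colon X\to Y$ is a homotopy equivalence if and only if there are reduction sequences of $X$ and $Y$ for which $r_Yfi_X$ is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{sequence}, the map $f$ is a homotopy equivalence if and only if $r_Yfi_X$ is one.
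If both sequences are continued until no reduction exists, Lemma~\ref{no-reduction} applies to this composite.
\end{proof}

\begin{corollary}\label{in-NP}
The following properties of digraphs can be decided in $\NP$: that a given map is a homotopy equivalence, that two digraphs are homotopy equivalent, that a digraph is contractible, and that a digraph is not irreducible.
A contractible digraph $X$ has a contraction of length less than $|X|$.
\end{corollary}

\begin{proof}
Reduction sequences have polynomial size and can be checked in polynomial time.
For the first property, use Proposition~\ref{certificate}; for the second, guess the map as well; for the third, take $Y$ to be a point.
By Lemmas~\ref{sequence} and~\ref{no-reduction}, a digraph is irreducible exactly when it has no reduction, which settles the fourth.
Finally, a contractible digraph has a reduction sequence ending in a point, to which Lemma~\ref{sequence} applies.
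\end{proof}

\section{Frames and cylinders}\label{sec:frames}

We now develop the tool behind all of our lower bounds.
We first isolate a class of subgraphs that admit no partial deformations, and then use it to characterize the contractibility of certain double mapping cylinders.
Throughout this section, all graphs are undirected.

\subsection*{Frames}

\begin{definition}
A \emph{frame} is a connected graph with no cycles of length $3$ or $4$, in which every vertex has degree at least $2$ and some vertex has degree at least $3$.
\end{definition}

\begin{example}\label{subdivision}
For $n\ge4$, subdividing every edge of the complete graph $K_n$ at least once produces a frame.
\end{example}

\begin{lemma}\label{all-or-nothing}
Let $X$ be a frame which is an induced subgraph of a graph $G$, and suppose that every vertex outside $X$ has at most one neighbor in $X$.
If $f\colon X\to G$ is one step apart from the inclusion, then either $f$ is the inclusion, or $f(x)\notin X$ for all $x$.
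\end{lemma}

\begin{proof}
Let $M$ be the set of vertices $x$ with $f(x)\in X\setminus\{x\}$.
We first show that $M$ is empty.

Take $x\in M$, so that $y=f(x)$ is a neighbor of $x$ in $X$, and let $w\ne y$ be another neighbor of $x$ in $X$.
Then $f(w)\sim w$ and $f(w)\sim f(x)=y$.
As $X$ has no triangles, we have $w\not\sim y$, so $f(w)$ is a common neighbor of $w$ and $y$.
By hypothesis it lies in $X$, and as $X$ has no $4$-cycles it equals $x$.
In particular, $w\in M$.

Each $x\in M$ therefore has at least $\deg_X(x)-1$ preimages in $M$, and so
\[
|M|\ \ge\ |M\cap f^{-1}(M)|\ \ge\ \sum_{x\in M}(\deg_X(x)-1)\ \ge\ |M|.
\]
Equality holds throughout.
Thus every vertex of $M$ has degree $2$ in $X$, and $f(M)\subseteq M$.
It follows that both neighbors $y$ and $w$ of a vertex $x\in M$ belong to $M$.
If $M$ were non-empty, it would be all of $X$, contradicting the existence of a vertex of degree at least $3$.

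Every vertex of $X$ is thus either fixed or sent outside $X$.
If $x$ were sent outside and a neighbor $w$ of $x$ were fixed, then $f(x)$ would have the two neighbors $x$ and $w$ in $X$.
This is excluded, and the result follows since $X$ is connected.
\end{proof}

Taking $G=X$ gives the following.

\begin{corollary}\label{frame-rigid}
Every frame is rigid. \qed
\end{corollary}

\subsection*{The section criterion}

\begin{definition}\label{cyl}
Let $p\colon B\to X$ and $c\colon X\to Z$ be graph maps.
The graph $\Cyl(p,c)$ is obtained from the disjoint union $X\sqcup B\sqcup Z$ by joining each $b\in B$ to $p(b)\in X$ and to $cp(b)\in Z$.
When $Z$ consists of a single vertex $z$, we write $\Cyl(p)$.
\end{definition}

We write $B_x=p^{-1}(x)$ for the fiber over $x$.
A \emph{section} of $p$ is a graph map $s\colon X\to B$ with $ps=\id_X$.

\begin{theorem}\label{section-thm}
Let $X$ be a frame, and let $p$ and $c$ be as above.
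\begin{enumerate}
\item If $p$ has a section, there is a homotopy of length $2$ from the identity of $\Cyl(p,c)$ to a retraction onto $Z$.
\item If $p$ has no section, the inclusion $X\to\Cyl(p,c)$ is homotopic to no other map.
\end{enumerate}
In particular, if $Z$ is contractible, then $\Cyl(p,c)$ is contractible if and only if $p$ has a section.
\end{theorem}

\begin{proof}
Given a section $s$, define functions $h_1$ and $h_2$ on $\Cyl(p,c)$ by
\[
h_1|_X=s,\qquad h_2|_X=c,\qquad h_1|_B=h_2|_B=cp,\qquad h_1|_Z=h_2|_Z=\id_Z.
\]
Both restrict to graph maps on $X$, $B$, and $Z$, and both collapse the edges between $B$ and $Z$.
For $b\in B_x$, the edge between $x$ and $b$ is collapsed by $h_2$, and is sent by $h_1$ to the edge between $s(x)$ and $c(x)=cp(s(x))$.
Hence $h_1$ and $h_2$ are graph maps.
Since $x\sim s(x)\sim c(x)$ and $b\sim cp(b)$, the sequence $\id,h_1,h_2$ is a homotopy.
This proves (1).

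For (2), note that $X\subseteq\Cyl(p,c)$ satisfies the hypotheses of Lemma~\ref{all-or-nothing}.
Let $f$ be one step apart from the inclusion and different from it.
Then $f(x)$ is a neighbor of $x$ outside $X$ for every $x$, that is, $f(x)\in B_x$.
As $B$ is an induced subgraph, $f$ is a section of $p$.

The last claim follows, because every map into a contractible graph is null-homotopic, and the inclusion of $X$ is not constant.
\end{proof}

\section{Encodings}\label{sec:encodings}

In this section we express three problems in terms of sections over a frame.
Each construction can be carried out in polynomial time.

\subsection*{Colorings}

Let $\Gamma$ be a graph on $n$ vertices.
After adding isolated vertices, we may assume that $n\ge4$.
Let $X$ be the frame obtained from the complete graph on the vertices of $\Gamma$ by replacing each edge with a path of length $3$.
We call the vertices of $\Gamma$ \emph{old} and the others \emph{new}.
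Each of these paths consists of two \emph{outer} edges and one \emph{middle} edge.

\begin{definition}
The graph $B^\circ$ has vertex set $X\times\{1,2,3\}$.
It has an edge between $(x,i)$ and $(y,j)$ precisely when $xy$ is an edge of $X$ and one of the following holds:
\begin{itemize}
\item $xy$ is an outer edge and $i=j$;
\item $xy$ is the middle edge of the path between two neighbors in $\Gamma$, and $i\ne j$;
\item $xy$ is any other middle edge.
\end{itemize}
The graph $B^+$ is obtained from $B^\circ$ by making each fiber $\{x\}\times\{1,2,3\}$ a triangle.
With $p^\circ$ and $p^+$ the projections to $X$, we put $G^\circ=\Cyl(p^\circ)$ and $G^+=\Cyl(p^+)$.
\end{definition}

The sections of either projection correspond to the proper $3$-colorings of $\Gamma$.
Theorem~\ref{section-thm} therefore gives:

\begin{proposition}\label{coloring}
If $\Gamma$ is $3$-colorable, then $G^\circ$ and $G^+$ have contractions of length $2$.
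Otherwise, neither is contractible. \qed
\end{proposition}

In the negative case, the graph $G^\circ$ cannot be deformed at all.

\begin{proposition}\label{rigid}
If a self-map $f$ of $G^\circ$ is one step apart from the identity and fixes a vertex of $X$, then it is the identity.
In particular, $G^\circ$ is rigid whenever $\Gamma$ is not $3$-colorable.
\end{proposition}

\begin{proof}
By Lemma~\ref{all-or-nothing}, the map $f$ fixes all of $X$.
For $b\in B^\circ_x$ we then have $f(b)\sim b$ and $f(b)\sim x$.
The fiber $B^\circ_x$ contains no edges, so $f(b)\in\{b,x\}$.

Suppose that $f(z)\ne z$, so that $f(z)\in B^\circ_x$ for some $x$.
Choose $w\in X$ with $w\not\sim x$, and choose $b\in B^\circ_w$.
Neither $b$ nor $w$ is related to a vertex of $B^\circ_x$, which contradicts $f(b)\sim f(z)$.
Hence $f(z)=z$.
Since $z$ has no neighbor in $X$, it follows that $f(b)=b$ for all $b$.
The last claim now follows from Theorem~\ref{section-thm}(2).
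\end{proof}

In contrast, the homotopy groups of $G^+$ do not distinguish the two cases.

\begin{proposition}\label{weakly}
Let $f\colon D\to G^+$ be a map from a possibly infinite bipartite graph.
There is a homotopy of length $2$ from $f$ to the constant map at $z$ which is constant on $f^{-1}(z)$.
In particular, $G^+$ is weakly contractible for every $\Gamma$.
\end{proposition}

\begin{proof}
Define functions $s_0,s_1\colon X\to B^+$ by
\[
\bigl(s_0(x),s_1(x)\bigr)=
\begin{cases}
\bigl((x,1),(x,2)\bigr)&\text{if $x$ is old,}\\
\bigl((x,2),(x,1)\bigr)&\text{if $x$ is new.}
\end{cases}
\]
We claim that $x\sim y$ implies $s_0(x)\sim s_1(y)$.
If $x=y$, this holds because the fibers are triangles.
An outer edge has one old and one new endpoint, so the two colors agree.
A middle edge has two new endpoints, so the two colors differ.
This proves the claim.

Let $\varepsilon\colon D\to\{0,1\}$ be a proper $2$-coloring, and define
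\[
g(v)=\begin{cases}s_{\varepsilon(v)}(f(v))&\text{if }f(v)\in X,\\ z&\text{otherwise.}\end{cases}
\]
If $f$ sends both ends of an edge of $D$ into $X$, their images under $g$ are related by the claim.
Otherwise, one image is $z$ and the other lies in $B^+\cup\{z\}$.
Thus $g$ is a graph map.
Since $f(v)\sim g(v)\sim z$ for all $v$, we obtain the required homotopy.
Finally, $G^+$ is connected and all grids are bipartite, so $G^+$ is weakly contractible.
\end{proof}

\begin{proposition}\label{acyclic}
The graph $G^\circ$ has an acyclic orientation, computable in polynomial time, which is contractible as a digraph if and only if $\Gamma$ is $3$-colorable.
\end{proposition}

\begin{proof}
Order the vertices of $X$ linearly and orient its edges upwards.
Orient each edge of $B^\circ$ like its image in $X$, and orient the remaining edges as $x\to b\to z$ for $b\in B^\circ_x$.
The result has no directed cycles.

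If $s$ is a section of $p^\circ$, then $s$ preserves orientations.
The map $h_1$ from the proof of Theorem~\ref{section-thm} sends $x\to b$ to $s(x)\to z$ and is constant on $B^\circ\cup\{z\}$, so it is a digraph map.
Moreover, $v\to h_1(v)\to z$ for every vertex $v$, so the digraph is contractible.
Conversely, if the digraph is contractible, then so is its underlying graph $G^\circ$, and Proposition~\ref{coloring} applies.
\end{proof}

\subsection*{Digital images}

Let $\varphi$ be a formula in conjunctive normal form with $n\ge1$ variables and $m\ge1$ clauses.
We will realize a cylinder as a digital image in $\Z^5=\Z^3\times\Z^2$.
The first three coordinates carry the frame and separate the three parts of the cylinder, and the last two carry the constraints.

Let $\Lambda\subset\Z^3$ consist of the vectors with coordinate sum $0$, and put
\[
\rho_0=(1,-1,0),\qquad\rho_1=(0,1,-1),\qquad\rho_2=(-1,0,1),\qquad\one=(1,1,1).
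\]
Two points of $\Lambda$ are neighbors exactly when they differ by some $\pm\rho_k$.
Define
\[
a_{ij}=i(\rho_0-\rho_1)+j(\rho_0-\rho_2),\qquad b_{ij}=a_{ij}+\rho_0.
\]
Let $X\subset\Lambda$ consist of the points $a_{ij}$ and $b_{ij}$ with $0\le i\le2n$ and $0\le j\le2m$, except for $a_{00}$ and $b_{2n,2m}$.

\begin{lemma}\label{wall}
The digital image $X$ is a frame.
Its edges join $b_{ij}$ to $a_{ij}$, $a_{i+1,j}$, and $a_{i,j+1}$, whenever these points belong to $X$.
\end{lemma}

\begin{proof}
The homomorphism $v\mapsto v_2+2v_3\pmod 3$ takes the value $-1$ on every $\rho_k$.
It is therefore $0$ on the points $a_{ij}$ and $-1$ on the points $b_{ij}$.
Hence every edge joins some $b_{ij}$ to some $b_{ij}-\rho_k$, which gives the stated list.
So $X$ is a subgraph of the hexagonal lattice, and has no cycles of length less than $6$.
The list also shows that $X$ is connected, that all degrees are at least $2$, and that $a_{11}$ has degree $3$.
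\end{proof}

The vertices with first index $i$ form a path, which we call \emph{row $i$}.
Those with second index $j$ form a path called \emph{column $j$}.
We assign the variables to the $n$ odd rows and the clauses to the $m$ odd columns, and we write truth values as $\pm1$.

\begin{definition}\label{lists}
For a vertex $v\in X$ in row $i$ and column $j$, let $L(v)$ be the set of pairs $(t,\sigma)\in\{-1,0,1\}^2$ satisfying all of the following conditions:
\begin{itemize}
\item $t=0$ if $i$ is even, and $t\ne0$ if $i$ is odd;
\item $\sigma=0$ if $j$ is even;
\item if $j$ is odd, then $\sigma=-1$ when $i=0$, and $\sigma=1$ when $i=2n$;
\item if $j$ is odd and $\sigma=0$, then $i$ is odd, and giving the value $t$ to the variable of row $i$ makes a literal in the clause of column $j$ true.
\end{itemize}
\end{definition}

\begin{lemma}\label{sat}
The formula $\varphi$ is satisfiable if and only if there are elements $u(v)\in L(v)$ such that $\|u(v)-u(w)\|_\infty\le1$ whenever $v\sim w$.
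\end{lemma}

\begin{proof}
Suppose that such elements are given.
Along an odd row, the coordinate $t$ is non-zero and changes by at most $1$ at each step, so it is constant.
This defines a truth assignment.
Along an odd column, the coordinate $\sigma$ passes from $-1$ to $1$, so it vanishes somewhere.
By the last condition of Definition~\ref{lists}, the corresponding clause is satisfied.

Conversely, take a satisfying assignment.
Let $t$ be the assigned value on each odd row, and $0$ on even rows.
For each odd column $j$, choose an odd row $i_j$ whose variable satisfies its clause.
On this column, let $\sigma$ be $-1$, $0$, or $1$ according as $i<i_j$, $i=i_j$, or $i>i_j$.
Let $\sigma=0$ on even columns.
These pairs lie in the sets $L(v)$.
One of any two consecutive rows is even, as is one of any two consecutive columns, so neither coordinate changes by $2$ along an edge.
\end{proof}

Let $N$ be the largest coordinate of a point of $X+2\cdot\one$.
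Identify $X$ with $X\times\{0\}\subset\Z^5$, and define
\begin{align*}
B&=\{(v+\one,u): v\in X,\ u\in L(v)\},\\
Z&=\{(w,0): w\in\Z^3,\ w_1+w_2+w_3\ge6,\ w_1,w_2,w_3\le N\}.
\end{align*}
The digital image $G_\varphi=X\cup B\cup Z$ has $O((n+m)^3)$ points.

\begin{proposition}\label{digital}
The digital image $G_\varphi$ is contractible if and only if $\varphi$ is satisfiable.
\end{proposition}

\begin{proof}
Define graph maps $p\colon B\to X$ and $c\colon X\to Z$ by $p(v+\one,u)=v$ and $c(v)=(v+2\cdot\one,0)$.
The sum of the first three coordinates is $0$ on $X$, is $3$ on $B$, and is at least $6$ on $Z$.
The only vector in $\{-1,0,1\}^3$ with sum at least $3$ is $\one$.
Hence there are no edges between $X$ and $Z$, and the neighbors of $b\in B$ outside $B$ are exactly $p(b)$ and $cp(b)$.
In other words, $G_\varphi=\Cyl(p,c)$.

The self-map of $Z$ that replaces each $w_k$ with $\min(w_k+1,N)$ is a graph map one step apart from the identity.
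One of its powers is constant, so $Z$ is contractible.
The sections of $p$ are precisely the choices described in Lemma~\ref{sat}.
The result follows from Lemma~\ref{wall} and Theorem~\ref{section-thm}.
\end{proof}

\subsection*{Recoloring sequences}

Let $\Gamma$ be a graph on $\{1,\dots,n\}$, again with $n\ge4$, and let $\alpha$ and $\beta$ be proper $4$-colorings of $\Gamma$.
This time, let $X$ be the frame obtained from $K_n$ by subdividing each edge $uv$, with $u<v$, by a single vertex $e_{uv}$.
We define a graph $B$, with a projection $p\colon B\to X$, as follows.
\begin{itemize}
\item The fiber over $v\in\Gamma$ consists of the pairs $(v,A)$ with $\varnothing\ne A\subseteq\{1,2,3,4\}$. Two of them are related when one set contains the other.
\item The fiber over $e_{uv}$ is the complete graph on the pairs $(e_{uv},S)$ with $S\subseteq\{1,2,3,4\}$.
\item If $uv$ is an edge of $\Gamma$, then $(u,A)\sim(e_{uv},S)$ when $A\subseteq S$, and $(v,A)\sim(e_{uv},S)$ when $A\cap S=\varnothing$. Otherwise, every vertex over $e_{uv}$ is joined to every vertex over $u$ or $v$.
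\end{itemize}

A section of $p$ determines non-empty sets $A(v)$ which are disjoint for neighbors in $\Gamma$.
Conversely, any such family of sets gives a section, by taking $S=A(u)$ over $e_{uv}$.
For a proper coloring $\gamma$, let $s_\gamma$ be the section obtained in this way from the sets $\{\gamma(v)\}$.

\begin{lemma}\label{section-homotopy}
If $\alpha$ and $\beta$ are joined by a recoloring sequence, then $s_\alpha$ and $s_\beta$ are homotopic through sections.
If they are homotopic through sections in $k$ steps, then there is a recoloring sequence of length at most $(k+1)n$.
\end{lemma}

\begin{proof}
Suppose that proper colorings $\gamma$ and $\gamma'$ differ at one vertex.
The sets $\{\gamma(v),\gamma'(v)\}$ are then disjoint for neighbors, and the resulting section is one step apart from both $s_\gamma$ and $s_{\gamma'}$.
This proves the first claim.

Say that a coloring $\gamma$ \emph{belongs} to a section if $\gamma(v)\in A(v)$ for all $v$.
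All such colorings are proper, so any two of them are joined by a recoloring sequence of length at most $n$.
If two sections are one step apart, their sets at each vertex are nested, so some coloring belongs to both.
The second claim follows by concatenation.
\end{proof}

Let $Y$ be the disjoint union of $B$, a copy $X'=\{x':x\in X\}$ of $X$, and a vertex $z$, with each $x'$ joined to $s_\beta(x)$ and to $z$.

\begin{proposition}\label{null}
The map $s_\alpha\colon X\to Y$ is null-homotopic if and only if $\alpha$ and $\beta$ are joined by a recoloring sequence.
A null-homotopy of length $k$ yields a recoloring sequence of length at most $kn$.
\end{proposition}

\begin{proof}
The map $x\mapsto x'$ is one step apart from both $s_\beta$ and the constant map at $z$.
By Lemma~\ref{section-homotopy}, a recoloring sequence therefore gives a null-homotopy of $s_\alpha$.

Conversely, let $s_\alpha=f_0,\dots,f_k$ be a homotopy ending in a constant map.
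Let $j\ge1$ be the first index for which $f_j$ is not a section $X\to B$ of $p$.
Since $z$ has no neighbor in $B$, the map $f_j$ takes values in $B\cup X'$.
Extend $p$ to a graph map $B\cup X'\to X$ by $p(x')=x$.
Then $pf_j$ is one step apart from $pf_{j-1}=\id_X$, so $pf_j=\id_X$ by Corollary~\ref{frame-rigid}.
Thus $f_j(x)\in B_x\cup\{x'\}$ for every $x$.

By the choice of $j$, we have $f_j(x)=x'$ for some $x$.
If $w$ is a neighbor of $x$, then no vertex of $B_w$ is related to $x'$, so $f_j(w)=w'$.
By connectedness, $f_j(x)=x'$ for all $x$.
The only neighbor of $x'$ in $B$ is $s_\beta(x)$, and hence $f_{j-1}=s_\beta$.
Now apply Lemma~\ref{section-homotopy} to $f_0,\dots,f_{j-1}$.
\end{proof}

\section{Main Theorem}\label{sec:main}

We can now combine the upper and lower bounds.
Hardness is understood with respect to polynomial-time many-one reductions, and hardness for a class of inputs means that the reduction only produces members of that class.

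\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item For finite graphs, and also for finite digraphs, it is $\NP$-complete to decide whether a given object is contractible, whether two given objects are homotopy equivalent, and whether a given map is a homotopy equivalence.
\item Contractibility is $\NP$-hard for each of the following classes: weakly contractible graphs, acyclic digraphs, and digital images in $\Z^5$.
\item For finite graphs, and also for finite digraphs, it is $\PSPACE$-complete to decide whether a given map is null-homotopic.
The length of a shortest null-homotopy is not bounded by any polynomial in the sizes of the domain and codomain.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) follows from Propositions~\ref{coloring} and~\ref{weakly} for the first class, from Proposition~\ref{acyclic} for the second, and from Proposition~\ref{digital} for the third.

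The problems in (1) belong to $\NP$ by Corollary~\ref{in-NP}.
They are $\NP$-hard by (2), since a graph is contractible exactly when its map to a point is a homotopy equivalence.
Hardness for graphs implies hardness for digraphs, as graphs are a special case.

For (3), a null-homotopy can be guessed one map at a time in polynomial space, so the problem lies in $\PSPACE$ by Savitch's theorem.
Hardness and the claim about lengths follow from Theorem~\ref{recoloring} and Proposition~\ref{null}.
\end{proof}

The same construction determines the complexity of recognizing the two classes of graphs studied in \cite{HMPS}.

\begin{corollary}
Recognizing irreducible graphs and recognizing rigid graphs are both $\coNP$-complete.
It is $\NP$-hard even to distinguish graphs having a contraction of length $2$ from rigid graphs with more than one vertex.
\end{corollary}

\begin{proof}
Irreducibility is in $\coNP$ by Corollary~\ref{in-NP}.
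Failure of rigidity is certified by a non-identity map one step apart from the identity.
By Propositions~\ref{coloring} and~\ref{rigid}, the graph $G^\circ$ has a contraction of length $2$ when $\Gamma$ is $3$-colorable, and is otherwise rigid, hence irreducible.
\end{proof}

\begin{remark}
Digital images in $\Z^5$ have degree at most $3^5-1$, so contractibility is also $\NP$-complete for graphs of bounded degree.
Appending zero coordinates extends the result to $\Z^d$ for every $d\ge5$.
Our construction does not determine the complexity for digital images in dimensions $2$, $3$, and $4$.
\end{remark}

\end{document}
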